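\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\UP}{\textsf{Uniform Pricing}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{The Query Complexity of Uniform Pricing: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller posts one price to several independent buyers and sees only whether the item sells. Chen, Jin, Lu, and Zhang \cite{CJLZ25} proved that finding a price within additive revenue loss $\eps$ then takes $\Omega(\eps^{-3})$ trials, already for \textit{two regular} or \textit{three monotone-hazard-rate (MHR)} distributions. They treat the two cases by separate constructions, and the MHR case needs a long sequence of derivative estimates.

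We give a short, self-contained proof of both bounds from a single construction, based on the identity $1-\frac{2}{3x}=\frac{x^2}{3}\cdot\frac{3x-2}{x^3}$. Checking the MHR condition comes down to the sign of one quadratic, and the regular case follows by merging two of the three MHR buyers. The same identity yields the remaining lower bounds of \cite{CJLZ25}: regret $\Omega(T^{2/3})$ in both cases, and $\Omega(\eps^{-5/2})$ queries and $\Omega(T^{3/5})$ regret for two MHR distributions.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In {\UP}, an item is offered to $n$ buyers at a common price, and it sells if any of them accepts. A seller who does not know the value distributions can experiment with prices, learning one bit from each attempt.
\begin{quote}
\textit{How much experimentation does it take to find a nearly optimal price?}
\end{quote}
There are two usual ways to count the cost.
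\begin{itemize}
\item \textit{Query Complexity:} the number of attempts needed to name a price whose expected revenue is within $\eps$ of the best.
\item \textit{Minimax Regret:} the revenue forgone over $T$ attempts, relative to the best fixed price.
\end{itemize}

\subsection{Previous Works: From One Distribution to Several}

For one buyer with an arbitrary distribution on $[0,1]$, the answers are $\widetilde\Theta(\eps^{-3})$ and $\widetilde\Theta(T^{2/3})$, where tildes hide logarithmic factors. If the distribution is regular or MHR, they drop to $\widetilde\Theta(\eps^{-2})$ and $\widetilde\Theta(T^{1/2})$ \cite{KL03,LSTW23,SW24}. The general upper bounds hold for any number of buyers, since only the highest value matters. Chen, Jin, Lu, and Zhang \cite{CJLZ25} showed that the improved bounds do not carry over:
\begin{quote}
\textit{Two regular buyers, or three MHR buyers, are essentially as hard as arbitrary buyers.}
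\end{quote}
Later work considers multiplicative approximation \cite{TWZ26}, tradeoffs between queries and samples \cite{JTWZ26}, and regular or MHR agents in bilateral trade \cite{BDFL26}. We know of no other proof of the theorem of \cite{CJLZ25}.

\subsection{This Work: One Construction for Both Cases}

The lower bounds for arbitrary distributions \cite{KL03,LSTW23} start from a flat revenue function and hide a bump of height $\Theta(\eps)$ in one of $\Theta(\eps^{-1})$ places. The difficulty is to produce such a bump with regular or MHR buyers.

The solution of \cite{CJLZ25} is to write the same flat instance in many ways. For each location $t$, they factor the distribution of the highest value so that one buyer's support ends at $t$. Freezing that buyer's hazard rate (or virtual value) just before $t$ creates the bump. Their MHR factorization starts from the truncated exponential $1-(3/4)^x$, so the other factors mix exponentials with rational functions. Verifying the MHR condition and the height of the bump takes six auxiliary claims, the longest of which goes through a third derivative of a two-variable function. The regular case uses a different factorization and a different perturbation.

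We keep their plan and change the factorization. Let $G(x)=\max(3x-2,0)/x^3$ and $m=\max(x,t)$. Then
\begin{equation}
\label{eq:intro}
\max\Big(1-\frac{2}{3x},\,0\Big)
~=~\frac{x^2}{3}\cdot G(x)
~=~\frac{xm}{3}\,\cdot\,\frac{x\,G(m)}{m}\,\cdot\,\frac{G(x)}{G(m)}.
\end{equation}
The left side has flat revenue on $[\frac23,1]$, and the three factors on the right are our three buyers.

\subsection{Our Contributions}

The theorems below are those of \cite{CJLZ25}, in the same model and with the same rates. The contribution is a proof that is simpler in three respects.

\medskip\noindent
\textbf{1. One Hazard Rate to Compute.}
The hazard rate of $G$ is $6/(2x-x^2-x^3)$, which increases on its support. In \eqref{eq:intro}, the first buyer has a convex CDF, the second has a linear CDF followed by $G$, and the third is $G$ conditioned to lie below $t$. Each is therefore MHR by a line or two of argument.

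\medskip\noindent
\textbf{2. A Direct Estimate of the Bump.}
Both the height of the bump and its statistical visibility follow from the bounds $2\le G'\le5$ on the relevant interval. This replaces the longest computation in \cite{CJLZ25}.

\medskip\noindent
\textbf{3. Two Regular Buyers from Three MHR Buyers.}
The maximum of our first two buyers is regular. Merging them changes neither feedback nor revenue, so no second construction is needed.

\medskip
Besides the plan described above, we borrow from \cite{CJLZ25} the use of a linear piece below $t$ and, for two MHR buyers, the use of two tangent lines. The information-theoretic step is the standard bandit argument of \cite{ACFS02}, which we give in full. The only results used without proof are Pinsker's inequality and the chain rule for KL divergence.

\medskip\noindent
\textbf{Organization.}
Section~\ref{sec:prelim} fixes the model, and Section~\ref{sec:main} proves the main theorem. Appendix~\ref{sec:two} treats two MHR distributions, and Appendix~\ref{sec:regret} treats regret.

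\section{Preliminaries}
\label{sec:prelim}

We write $[K]=\{1,\dots,K\}$.

\subsection{Probability and Distribution}

A distribution is identified with its left-continuous CDF $F(x)=\PP_{v\sim F}[v<x]$. Each distribution we construct is supported on an interval $[a,b]\subseteq[0,1]$. It has a positive, piecewise continuous density $f$ on $(a,b)$, and any remaining mass sits at $b$.

\begin{definition}[Regular and MHR Distributions \cite{M81,BMP63}]
The \textit{hazard rate} of $F$ is $h=f/(1-F)$, and its \textit{virtual value} is $\phi(x)=x-1/h(x)$. We call $F$ \textit{MHR} if $h$ is nondecreasing on the support, and \textit{regular} if $\phi$ is.
\end{definition}

An atom at the top endpoint is allowed, as it is in all constructions of \cite{CJLZ25}. There $h(b)=+\infty$ and $\phi(b)=b$, so monotonicity needs checking only on $(a,b)$. The definitions give, on any subinterval of $(a,b)$,
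\begin{equation}
\label{eq:mono}
f\text{ nondecreasing}\quad\Longrightarrow\quad h\text{ nondecreasing}\quad\Longrightarrow\quad\phi\text{ nondecreasing}.
\end{equation}
Likewise, wherever $f$ jumps upward, so do $h$ and $\phi$.

\subsection{Uniform Pricing}

An \textit{instance} $F_1\otimes\dots\otimes F_n$ consists of $n$ independent value distributions on $[0,1]$. Its \textit{first-order CDF} (that of the highest value) and its \textit{revenue function} are
\[
F(x)=\prod_{i\in[n]}F_i(x),\qquad R(x)=x\cdot(1-F(x)).
\]
A \textit{pricing query} at a price $x$ returns a fresh bit, equal to $1$ with probability $1-F(x)$. A pricing algorithm $\A$, possibly adaptive and randomized, makes a possibly random number $T$ of queries and outputs a price $p^{\A}$. It is \textit{$\eps$-accurate} on a class of instances if, on each of them,
\[
\PP\big[R(p^{\A})\ge\max\nolimits_x R(x)-\eps\big]\ge\tfrac23 .
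\]
Both feedback and revenue depend on the instance only through $F$.

\subsection{Information Theory}

We use two textbook facts about the Kullback--Leibler divergence \cite{CT06}. The \textit{chain rule} says that the divergence between two laws of a finite sequence is the sum of the conditional divergences of its terms, averaged under the first law. \textit{Pinsker's inequality} says that $|P(E)-Q(E)|\le\sqrt{\KL(P,Q)/2}$ for every event $E$. Also, for Bernoulli laws with parameters $p,q\in(0,1)$, the inequality $\ln y\le y-1$ gives
\begin{equation}
\label{eq:kl}
\KL(p,q)~=~p\ln\frac pq+(1-p)\ln\frac{1-p}{1-q}~\le~\frac{(p-q)^2}{q(1-q)}.
\end{equation}

\begin{claim}[Change of Measure]
\label{cla:change}
Let two first-order CDFs $F^*$ and $F$ agree outside an interval $I$, and let $\KL(F^*(x),F(x))\le\kappa$ for $x\in I$, where $\kappa>0$. Write $\PP^*$ and $\PP$ for the respective laws of a run of $\A$, and $T^I$ for the number of queries in $I$. Then
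\[
\PP[p^{\A}\in I]~\le~\PP^*[p^{\A}\in I]+\sqrt{\kappa\,\EE^*[T^I]/2}.
\]
\end{claim}

\begin{proof}
Fix $N$. Record the random seed of $\A$ and its first $N$ answers, padded with blanks if it halts early. The seed has the same law in both runs. Together with the earlier answers, it determines whether another query is made and at what price. Hence each answer has conditional divergence at most $\kappa$ if it comes from a query in $I$, and zero otherwise. By the chain rule, the divergence of the record is at most $\kappa\,\EE^*[T^I]$. Apply Pinsker's inequality to the event $\{T\le N,\ p^{\A}\in I\}$, which the record determines, and let $N\to\infty$.
\end{proof}

\section{\texorpdfstring{$\Omega(\eps^{-3})$}{Cubic} Lower Bound for Two Regular or Three MHR Distributions}
\label{sec:main}

\begin{theorem}
\label{thm:main}
Consider instances of $n\ge2$ regular distributions, or of $n\ge3$ MHR distributions. For $0<\eps\le\frac1{3600}$, every $\eps$-accurate algorithm makes more than $\lfloor\frac1{600\eps}\rfloor^3=\Omega(\eps^{-3})$ queries in expectation on some instance of the class.
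\end{theorem}

Fix an integer $K\ge6$, and cut $(\frac34,\frac56]$ into $K$ left-open intervals $I^1,\dots,I^K$ of length $\delta=\frac1{12K}$. Section~\ref{subsec:construction} builds one hard instance for each interval, and Section~\ref{subsec:analysis} bounds the cost of finding the right interval.

\subsection{Lower Bound Construction}
\label{subsec:construction}

Let $G(x)=0$ on $[0,\frac23]$ and $G(x)=(3x-2)/x^3$ on $[\frac23,1]$.

\begin{lemma}[The Distribution $G$]
\label{lem:G}
$G$ is an MHR CDF, and its density satisfies $2\le g\le5$ on $[\frac34,\frac56]$.
\end{lemma}

\begin{proof}
We have $G(\frac23)=0$ and $G(1)=1$. On $(\frac23,1)$,
\[
g(x)=\frac{6(1-x)}{x^4}>0,\qquad
1-G(x)=\frac{(1-x)^2(x+2)}{x^3},\qquad
\frac{g(x)}{1-G(x)}=\frac{6}{2x-x^2-x^3}.
\]
The last denominator has derivative $2-2x-3x^2\le-\frac23$, so $G$ is MHR. The density is decreasing, with $g(\frac34)=\frac{128}{27}<5$ and $g(\frac56)=\frac{1296}{625}>2$.
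\end{proof}

The \textit{base instance} consists of $x^2/3$ and $G$. Both are MHR, by \eqref{eq:mono} and Lemma~\ref{lem:G}. Its first-order CDF and revenue function on $[0,1]$ are
\[
F^*(x)=\tfrac13x^2\,G(x)=\max\big(1-\tfrac2{3x},\,0\big),\qquad R^*(x)=\min\big(x,\tfrac23\big).
\]

Now fix $k\in[K]$ and write $I^k=(s,t]$. We factor $F^*=F_1F_2F_3$ as in \eqref{eq:intro}:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
 & \quad F_1(x)\quad & \quad F_2(x)\quad & \quad F_3(x)\quad\\ \hline
x\in[0,t] & tx/3 & x\,G(t)/t & G(x)/G(t)\\
x\in(t,1] & x^2/3 & G(x) & 1
\end{array}
\]
Put $\Delta=G(t)-G(s)$ and $\lambda=g(s)/\Delta$. Lemma~\ref{lem:G} gives
\begin{equation}
\label{eq:Delta}
2\delta\le\Delta\le5\delta,\qquad\lambda\delta\le\tfrac52 .
\end{equation}
The hazard rate of $F_3$ at $s$ is $\lambda$. Holding it at this value until $t$ gives the CDF
\[
\widehat F_3(x)=
\begin{cases}
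1-\dfrac{\Delta}{G(t)}\,e^{-\lambda(x-s)}, & x\in(s,t],\\[1ex]
F_3(x), & x\notin(s,t].
\end{cases}
\]
It is continuous at $s$, since $F_3(s)=1-\Delta/G(t)$, and it has an atom at its top endpoint $t$. The $k$-th \textit{hard instance} is
\[
F_1\otimes F_2\otimes\widehat F_3\quad\text{(three buyers)},\qquad\text{or}\qquad(F_1F_2)\otimes\widehat F_3\quad\text{(two buyers)}.
\]
The two versions share the first-order CDF $F^k=F_1F_2\widehat F_3$, and hence the revenue function $R^k$.

\begin{lemma}[MHR and Regularity]
\label{lem:shape}
$F_1$, $F_2$, and $\widehat F_3$ are MHR, and $F_1F_2$ is regular.
\end{lemma}

\begin{proof}
Both $F_1$ and $F_2$ are continuous and increasing on $[0,1]$, start at $0$, and are at most $1$. The density of $F_1$ is $t/3$ before $t$ and $2x/3$ after $t$. It is nondecreasing, so $F_1$ is MHR by \eqref{eq:mono}.

The density of $F_2$ is the constant $G(t)/t\le\frac43$ before $t$, and it jumps upward to $g(t)\ge2$ at $t$. After $t$, the hazard rate is that of $G$. So $F_2$ is MHR.

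On $(\frac23,s]$, the hazard rate of $\widehat F_3$ is
\[
\frac{g(x)}{G(t)-G(x)}~=~\frac{g(x)}{1-G(x)}\cdot\Big(1+\frac{1-G(t)}{G(t)-G(x)}\Big),
\]
a product of positive nondecreasing functions. It reaches $\lambda$ at $s$ and equals $\lambda$ on $(s,t)$. So $\widehat F_3$ is MHR.

Finally, $F_1F_2$ equals $G(t)x^2/3$ before $t$, so its virtual value is nondecreasing there by \eqref{eq:mono}. At $t$, its density $F_1'F_2+F_1F_2'$ jumps upward because $F_1'$ and $F_2'$ do. After $t$, it equals $1-\frac2{3x}$, whose virtual value is identically $0$. So $F_1F_2$ is regular.
\end{proof}

\begin{lemma}[First-Order CDFs and Revenue Functions]
\label{lem:bump}
Outside $I^k$, we have $F^k=F^*$ and hence $R^k\le\frac23$. On $I^k$, we have $|F^k-F^*|\le\frac1{6K}$. Moreover, $R^k(t)>\frac23+\frac1{600K}$.
\end{lemma}

\begin{proof}
Outside $I^k$, the factors $\widehat F_3$ and $F_3$ agree. For $x\in I^k$,
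\[
F^*(x)-F^k(x)=\tfrac13x^2\,G(t)\cdot\big(F_3(x)-\widehat F_3(x)\big).
\]
Both $F_3(x)$ and $\widehat F_3(x)$ lie in $[1-\Delta/G(t),\,1]$, so $|F^*(x)-F^k(x)|\le\Delta/3\le2\delta=\frac1{6K}$. At $x=t$ we have $F_3(t)=1$. Using \eqref{eq:Delta}, $t\ge\frac34$, and $e^{5/2}<13$, we get
\[
R^k(t)-\tfrac23~=~t\cdot\big(F^*(t)-F^k(t)\big)~=~\tfrac13t^3\Delta\,e^{-\lambda\delta}~\ge~\tfrac9{32}e^{-5/2}\,\delta~>~\tfrac{\delta}{50}~=~\tfrac1{600K}.\qedhere
\]
\end{proof}

\subsection{Lower Bound Analysis}
\label{subsec:analysis}

Write $\PP^*$ and $\PP^k$ for the laws of a run under $F^*$ and $F^k$. We state the next lemma for arbitrary perturbations of $F^*$, so that it also serves in the appendices.

\begin{lemma}[Identification Lower Bound]
\label{lem:identify}
Let $0<\eta\le\frac1{36}$. For each $k\in[K]$, let $F^k$ be a first-order CDF with $F^k=F^*$ outside $I^k$ and $|F^k-F^*|\le\eta$ on $I^k$. If $\PP^k[p^{\A}\in I^k]\ge\frac23$ for every $k$, then
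\[
\EE^*[T]~\ge~\frac{K}{32\eta^2}.
\]
\end{lemma}

\begin{proof}
On $I^k$ we have $F^*\in[\frac19,\frac15]$, and hence $F^k\in[\frac1{12},\frac14]$. By \eqref{eq:kl}, Claim~\ref{cla:change} applies with $\kappa=16\eta^2$ and gives
\[
\tfrac23~\le~\PP^*[p^{\A}\in I^k]+\sqrt{8\eta^2\,\EE^*[T^{I^k}]}.
\]
Average over $k$. Since the intervals are disjoint and the square root is concave,
\[
\tfrac23~\le~\tfrac1K+\sqrt{8\eta^2\,\EE^*[T]/K}.
\]
As $K\ge6$, the square root is at least $\frac12$, which is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K=\lfloor\frac1{600\eps}\rfloor\ge6$. Use the two-buyer hard instances in the regular case and the three-buyer ones in the MHR case. Bring these and the base instance up to $n$ buyers by adding buyers uniform on $[0,\frac12]$. The added buyers are MHR, and they leave $F^*$ and $F^k$ unchanged because both vanish on $[0,\frac23]$. By Lemma~\ref{lem:shape}, and since MHR implies regular, all these instances belong to the class.

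By Lemma~\ref{lem:bump}, every price outside $I^k$ loses more than $\frac1{600K}\ge\eps$ on the $k$-th hard instance. An $\eps$-accurate algorithm therefore has $\PP^k[p^{\A}\in I^k]\ge\frac23$ for every $k$. Lemma~\ref{lem:identify} with $\eta=\frac1{6K}$ shows that it makes $\EE^*[T]>K^3$ queries on the base instance.
\end{proof}

\appendix

\section{\texorpdfstring{$\Omega(\eps^{-5/2})$}{A} Lower Bound for Two MHR Distributions}
\label{sec:two}

The base instance has just two MHR buyers. Perturbing its quadratic factor recovers the two-buyer bound of \cite{CJLZ25}. They replace an arc of the cumulative hazard rate by two tangent lines, and here we can do the same to the CDF itself.

\begin{theorem}
\label{thm:two}
Every algorithm that is $\eps$-accurate for two MHR distributions makes $\Omega(\eps^{-5/2})$ queries in expectation on some such instance.
\end{theorem}

\begin{proof}
For $I^k=(s,t]$ with midpoint $c$, let $d(x)=\max(0,\min(x-s,\,t-x))$. The $k$-th hard instance consists of $G$ and the CDF $(x^2-d(x)^2)/3$ on $[0,1]$. The latter has density $2s/3$ on $(s,c)$, density $2t/3$ on $(c,t)$, and density $2x/3$ outside $[s,t]$. This density is nondecreasing, so both buyers are MHR.

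The difference $F^*-F^k=G\,d^2/3$ vanishes outside $I^k$ and lies between $0$ and $\frac{\delta^2}{12}\le\frac1{6K^2}$. Since $c\,G(c)\ge\frac34G(\frac34)=\frac49$,
\[
R^k(c)-\tfrac23~=~c\,G(c)\cdot\tfrac{\delta^2}{12}~\ge~\tfrac{\delta^2}{27}~>~\tfrac1{4000K^2}.
\]
Take $K=\lfloor(4000\eps)^{-1/2}\rfloor$, which is at least $6$ for small $\eps$. Then every price outside $I^k$ loses more than $\eps$, and Lemma~\ref{lem:identify} with $\eta=\frac1{6K^2}$ gives $\EE^*[T]>K^5$.
\end{proof}

\section{Regret Lower Bounds}
\label{sec:regret}

Now fix the horizon $T$. An algorithm that posts prices $p^1,\dots,p^T$ has \textit{regret}
\[
\EE\Big[\sum_{\tau\in[T]}\big(\max\nolimits_xR(x)-R(p^\tau)\big)\Big].
\]
The \textit{minimax regret} of a class is the infimum, over algorithms, of the worst-case regret on the class.

\begin{corollary}
The minimax regret is $\Omega(T^{2/3})$ for $n\ge2$ regular or $n\ge3$ MHR distributions. It is $\Omega(T^{3/5})$ for two MHR distributions.
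\end{corollary}

\begin{proof}
Given any algorithm, run it for $T$ rounds and output the price of a uniformly random round.

For the first statement, use the instances of Section~\ref{sec:main} with $K=\max(6,\lceil T^{1/3}\rceil)$. Since $T\le K^3$, Lemma~\ref{lem:identify} with $\eta=\frac1{6K}$ yields a $k$ for which the output lies in $I^k$ with $\PP^k$-probability less than $\frac23$. On that instance, more than $T/3$ of the posted prices lie outside $I^k$ in expectation. By Lemma~\ref{lem:bump}, each of them loses more than $\frac1{600K}$, so the regret is at least $\frac{T}{1800K}=\Omega(T^{2/3})$.

For the second statement, use the instances of Appendix~\ref{sec:two} with $K=\max(6,\lceil T^{1/5}\rceil)$ and $\eta=\frac1{6K^2}$. Since $T\le K^5$, the same argument gives regret at least $\frac{T}{12000K^2}=\Omega(T^{3/5})$.
\end{proof}

\end{document}
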